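\documentclass[11pt]{article}
\usepackage[textwidth=470pt,textheight=660pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{A short real-space convergence proof for the lace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that, for $d>4$ and weak repulsion, the critical
two-point function of weakly self-avoiding walk on $\Z^d$ is asymptotic to a multiple of
$|x|^{-(d-2)}$. The lace expansion is obtained as a telescoping sum, and is analysed by
convolving it with one fixed positive function. Neither the Fourier transform nor the
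lattice Green function is used.
\end{abstract}

\section{Introduction and main result}

Above their upper critical dimension, many lattice models have a critical two-point function
which decays like the Newtonian potential $|x|^{-(d-2)}$. Under suitable hypotheses, the lace
expansion of Brydges and Spencer \cite{BS85} has established this for self-avoiding walk,
percolation, lattice trees and lattice animals \cite{HHS03,Hara08}, and for spin systems
\cite{Saka07,BHH21}. Such proofs have three parts: a convolution equation is derived, its
kernel is bounded by diagrams, and the equation is solved. The third part has been simplified
several times \cite{BHK18,Slad22,LS23}, with weakly self-avoiding walk as the basic test case.

This note gives a simpler proof for that test case. All three parts are included, and no
earlier result about the lace expansion or the lattice Green function is assumed. The main
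tools are the Markov property, Taylor's theorem and a geometric series.

Let $\Omega=2d$, and let $D$ be the uniform distribution on the $\Omega$ neighbours of the
origin in $\Z^d$. Fix $\beta\in(0,1)$. The \emph{weight} of a nearest-neighbour walk
$\omega=(\omega(0),\dots,\omega(n))$, of length $|\omega|=n\ge0$, is
\begin{equation}
    w(\omega)=(1-\beta)^{\#\{0\le s<t\le n\,:\,\omega(s)=\omega(t)\}}.
\end{equation}
For $z\ge0$, the \emph{two-point function} and the \emph{susceptibility} are
\begin{equation}
    G_z(x)=\sum_{\omega:0\to x}z^{|\omega|}w(\omega),
    \qquad
    \chi(z)=\sum_{x\in\Z^d}G_z(x).
\end{equation}
The total weight $w_n$ of the $n$-step walks from the origin obeys $w_{m+n}\le w_mw_n$ and
$d^n\le w_n\le\Omega^n$. Hence $z_c=\lim_n w_n^{-1/n}$ exists in $(0,\infty)$, and
$w_n\ge z_c^{-n}$. Thus $\chi(z)$ is finite for $z<z_c$ and diverges as $z\uparrow z_c$. Let
\begin{equation}
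    a_d=\frac{d\,\Gamma(\frac{d-2}{2})}{2\pi^{d/2}},
    \qquad
    q=\begin{cases}3/2&(d=5)\\ 2&(d>5).\end{cases}
\end{equation}

\begin{theorem}
\label{thm:main}
For $d>4$ and all sufficiently small $\beta>0$, there is $c_d=a_d(1+O(\beta))$ such that
\begin{equation}
    G_{z_c}(x)=\frac{c_d}{|x|^{d-2}}+O\Big(\frac{1}{|x|^{d-2+q}}\Big).
\end{equation}
\end{theorem}

Since $q>1$, the error is $o(|x|^{-(d-1)})$ for every $d>4$. In particular,
Theorem~\ref{thm:main} contains Slade's theorem \cite[Theorem~1.1]{Slad22}.

The simplest earlier proofs we know are of two kinds. Slade \cite{Slad22} tunes two parameters
to compare $G_z$ with a massive lattice Green function, proves an infrared bound, and estimates
up to $d-1$ derivatives of the Fourier transform of the remainder. Liu and Slade \cite{LS23}
extend this method and reduce the error to $O(|x|^{-d+\epsilon})$. Bolthausen, van der Hofstad
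and Kozma \cite{BHK18} instead invert the convolution equation in a Banach algebra. They need a
two-term expansion of the critical lattice Green function from \cite{Uchi98}, and heat kernel
bounds to pass to the massive one. There are also recent methods which avoid the lace expansion
\cite{DP24,DMPS26}; these give bounds but not an asymptotic formula.

Our proof is closest to \cite{BHK18}. From that paper we take the induction which bounds the
diagrams, the use of a Neumann series, and the cancellation in the Taylor expansion of
$|x|^{-(d-2)}$. The bootstrap goes back to \cite{Slad87}, and in $x$-space to \cite{HHS03}.
The simplification comes from three observations.
\begin{itemize}
\item
The mass term in the lace expansion has a sign. Discarding it leaves a massless
\emph{inequality} for every $z\le z_c$, so there is no parameter to tune.
\item
An approximate inverse of the Laplacian (a parametrix) suffices, and its error need only be
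small in $\ell^1$. We can therefore work with a slight modification of the Newtonian potential,
to which Taylor's theorem applies directly.
\item
When written with stopping times, the expansion is a telescoping sum, and no laces are needed.
\end{itemize}

Throughout, $d>4$. Constants $c$ and implied constants depend only on $d$, unless indicated
otherwise. We write $\delta(x)=\delta_{0,x}$, $\jp{x}=1\vee|x|$ and $g(x)=\jp{x}^{-(d-2)}$.
A function $f:\Z^d\to\R$ is \emph{symmetric} if it is invariant under permutations and sign
changes of the coordinates. We set
\begin{equation}
    \bar f=\sum_xf(x),\qquad \|f\|_1=\sum_x|f(x)|,\qquad [f]_s=\sup_x\jp{x}^s|f(x)|,
\end{equation}
so that $\|f\|_1\le c_s[f]_s$ when $s>d$. If $y_1+\dots+y_n=x$ then $\jp{x}\le n\jp{y_i}$ for
some $i$. This gives the familiar ``one big jump'' bound
\begin{equation}
\label{e:jump}
    [f_1*\dots*f_n]_s\le n^s\sum_{i=1}^n[f_i]_s\prod_{j\ne i}\|f_j\|_1\qquad(s\ge0).
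\end{equation}

\section{Lace expansion}

The following derivation is a rearrangement of the inclusion-exclusion form of the expansion
(see \cite[Chapter~3]{Slad06}). Its interlaced times resemble Anick's chains of overlapping
forbidden words \cite{Anic86}.

Let $X$ be simple random walk started at $0$. Independently of $X$ and of each other, the pairs
of times $(s,t)$ with $s<t$ are \emph{marked} with probability $\beta$. A \emph{collision} is a
marked pair with $X_s=X_t$. A time interval is \emph{free} if no collision has both of its
times in the interval. Then
\begin{equation}
    G_z(x)=\sum_{n\ge0}(z\Omega)^n\,\P\big([0,n]\text{ is free},\ X_n=x\big).
\end{equation}
Let $T(a)$ be the first $n$ for which $[a,n]$ is not free. It is almost surely finite,
nondecreasing in $a$, and at least $a+2$. Define
\begin{equation}
    t_0=0,\qquad t_1=1,\qquad t_{j+2}=T(t_j),\qquad E_j=\{t_0<t_1<\dots<t_{j+1}\}.
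\end{equation}
By induction, $t_0\le t_1\le t_2\le\cdots$, and each $t_j$ is a stopping time for the filtration
$\mathcal F_m$ generated by the walk and the marked pairs in $[0,m]$. Consequently
$E_j\cap\{t_j=m\}\in\mathcal F_m$. Let
\begin{equation}
    \pi_j(x)=\E\big[(z\Omega)^{t_j};\,E_j,\ X_{t_j}=x\big],
    \qquad
    r_j(x)=\sum_{n\ge0}(z\Omega)^n\,\P\big(E_j,\ t_j\le n<t_{j+1},\ X_n=x\big).
\end{equation}
These functions are symmetric and nonnegative, with $\pi_0=r_0=\delta$ and $\pi_1=z\Omega D$.

The condition $t_j\le n<t_{j+2}$ says exactly that $n\ge t_j$ and $[t_j,n]$ is free. The
increments and marked pairs in $[m,\infty)$ are independent of $\mathcal F_m$, so conditioning
on $t_j$ gives
\begin{equation}
\label{e:tele}
    (\pi_j*G_z)(x)=\sum_{n\ge0}(z\Omega)^n\,\P\big(E_j,\ t_j\le n<t_{j+2},\ X_n=x\big)
    =r_j(x)+r_{j+1}(x).
\end{equation}
For the second equality we split at $t_{j+1}$, and note that $E_j$ and $t_{j+1}\le n<t_{j+2}$
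together imply $E_{j+1}$.

Suppose that $G_z$ is bounded and $\sum_j\|\pi_j\|_1<\infty$. Then $r_j\le\pi_j*G_z\to0$, so the
alternating sum of \eqref{e:tele} over $j$ telescopes to $r_0$. This is the lace expansion:
\begin{equation}
\label{e:lace}
    F_z*G_z=\delta,\qquad F_z=\delta-z\Omega D-\Pi_z,\qquad
    \Pi_z=\sum_{j\ge2}(-1)^{j+1}\pi_j .
\end{equation}

\section{Proof of main result}

\subsection{Diagrammatic estimate}

The quantity to be controlled is
\begin{equation}
    b(z)=\sup_{x\in\Z^d}\frac{G_z(x)}{g(x)}\qquad(z\in[0,z_c]).
\end{equation}
It is nondecreasing, with $b(0)=1$. Its increments are bounded by those of
$\sum_x\jp{x}^{d-2}G_z(x)$, which is a power series with coefficients at most
$(1\vee n)^{d-2}w_n$. Hence $b$ is finite and continuous on $[0,z_c)$.

\begin{prop}
\label{prop:diagram}
Let $z\in[0,z_c]$. If $\beta b(z)^2$ is sufficiently small, depending only on $d$, then
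\begin{equation}
\label{e:Pibd}
    \sum_{j\ge2}\pi_j(x)\le c\,\beta b(z)^2\,g(x)^3\qquad(x\in\Z^d).
\end{equation}
In particular, since $g^3$ is summable, \eqref{e:lace} holds.
\end{prop}

\begin{proof}
Let $n\ge0$ and suppose that $E_{n+2}$ occurs. For $0\le i\le n$, the interval $[t_i,t_{i+2}]$
is not free. However, $[t_i,t_{i+2}-1]$ is free, and so is $[t_{i+1},t_{i+2}]$ because
$t_{i+2}<t_{i+3}=T(t_{i+1})$. Hence there is a collision $(s_i,t_{i+2})$ with
$t_i\le s_i<t_{i+1}$. Write $x_i=X_{s_i}=X_{t_{i+2}}$, so that $s_0=0$ and $x_0=0$. In
chronological order, the walk passes through
\[
\begin{array}{c|cccccccccc}
\text{time}&0&t_1&s_1&t_2&s_2&t_3&\cdots&s_n&t_{n+1}&t_{n+2}\\ \hline
\text{position}&x_0&X_1&x_1&x_0&x_2&x_1&\cdots&x_n&x_{n-1}&x_n
\end{array}
\]
These times cut the walk into its first step and $2n+1$ free pieces. No piece contains the pair
$(s_i,t_{i+2})$, since this pair straddles $t_{i+1}$. For a fixed walk and fixed values of the
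times, the probability that the pieces are free and the $n+1$ pairs are marked is therefore
$\beta^{n+1}$ times the product of the weights of the pieces. A union bound gives
\begin{equation}
\label{e:diag}
    \pi_{n+2}(x)\le\beta^{n+1}\sum_{x_1,\dots,x_{n-1}}(z\Omega D*G_z)(x_1)
    \prod_{i=1}^nG_z(x_i-x_{i-1})\prod_{i=2}^{n+1}G_z(x_i-x_{i-2}),
\end{equation}
where $x_0=0$ and $x_n=x_{n+1}=x$. For $n=0$, the right-hand side means
$\beta(z\Omega D*G_z)(0)\delta(x)$.

The one-step walk shows that $z\le G_z(e_1)\le b(z)$, so $z\Omega D*G_z\le cb(z)^2g$. Thus
$\pi_{n+2}\le c(\beta b(z)^2)^{n+1}W_n$, where $W_n$ is the sum in \eqref{e:diag} with every
factor replaced by $g$. We have $W_0=\delta\le g^3$ and $W_1=g^3$. Since $d>4$, $g^2$ is
summable, and \eqref{e:jump} gives $g^2*g^2\le cg^2$. For $n\ge2$, the Cauchy--Schwarz
inequality then bounds the sum of the factors of $W_n$ which involve $x_1$:
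\begin{equation}
    \sum_{x_1}g(x_1)^2g(x_2-x_1)g(x_3-x_1)
    \le\sqrt{(g^2*g^2)(x_2)\,(g^2*g^2)(x_3)}\le c\,g(x_2)g(x_3).
\end{equation}
After this replacement, what remains is $W_{n-1}$ in the variables $x_0,x_2,x_3,\dots,x_{n+1}$.
Hence $W_n\le c^ng^3$, and summation over $n$ gives \eqref{e:Pibd}.
\end{proof}

\subsection{Isolation of leading term}

Assume the hypothesis of Proposition~\ref{prop:diagram}. Let $A=\delta-D$ and
$\rho_z=\Pi_z-\bar\Pi_zD$. Then $\rho_z$ is symmetric, and
\begin{equation}
\label{e:rho}
    F_z=A-\rho_z+\bar F_zD,\qquad \bar\rho_z=0,\qquad [\rho_z]_{3d-6}\le c\beta b(z)^2 .
\end{equation}
For $z<z_c$, summation of \eqref{e:lace} over $x$ shows that the mass $\bar F_z=1/\chi(z)$ is
positive. If the hypothesis holds at $z_c$, then $\|\pi_j\|_1$ increases to its value at $z_c$
as $z\uparrow z_c$, and these limits are summable over $j$. In that case
$\bar F_{z_c}=\lim_{z\uparrow z_c}1/\chi(z)=0$. Since $G_z\ge0$, we conclude that
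\begin{equation}
\label{e:sub}
    (A-\rho_z)*G_z=\delta-\bar F_z\,D*G_z\le\delta,\qquad\text{with equality if }z=z_c.
\end{equation}

Now let $H$ be any function with $0\le H\le cg$, and put
\begin{equation}
    R_0=\delta-A*H,\qquad R_z=\delta-(A-\rho_z)*H=R_0+\rho_z*H .
\end{equation}
We convolve \eqref{e:sub} with $H$. The triple convolution converges absolutely, because
$A-\rho_z\in\ell^1$ and $G_z,H\in\ell^2$. The result is
\begin{equation}
\label{e:key}
    G_z\le H+R_z*G_z,\qquad\text{with equality if }z=z_c .
\end{equation}
We will choose $H$, independently of $z$ and $\beta$, so that $\|R_z\|_1\le\frac12$. Iteration
of the inequality in \eqref{e:key} then completes the bootstrap, and iteration of the equality
gives the asymptotic formula.

\subsection{The bootstrap}

\begin{prop}
\label{prop:boot}
There are $\epsilon>0$ and $B\ge1$, depending only on $d$, such that for all $z\in[0,z_c]$,
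the bound $\beta b(z)^2\le\epsilon$ implies that $b(z)\le B$.
\end{prop}

The function $H$ is supplied by the next proposition, which does not involve the self-avoiding
walk. Part~(a) says that $H$ is an approximate inverse of $A$, and part~(b) is a mean-value
property.

\begin{prop}
\label{prop:H}
There is a symmetric function $H\ge0$ on $\Z^d$, depending only on $d$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item
$R_0=\delta-A*H$ satisfies $\bar R_0=0$ and $\|R_0\|_1\le\frac14$.
\item
For $p>0$ with $p\ne4$, and for every symmetric $f$ with $[f]_{d+p}<\infty$,
\begin{equation}
\label{e:mv}
    \big[f*H-a_d\bar f\,g\big]_{d-2+(p\wedge4)}\le c_p\,[f]_{d+p}.
\end{equation}
\end{enumerate}
\end{prop}

With $p=5$, the choices $f=\delta$ and $f=A$ in \eqref{e:mv} show that $H\le cg$ and
$[R_0]_{d+2}\le c$.

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
Suppose that $\beta b(z)^2\le\epsilon$, with $\epsilon\le1$ small enough for
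Proposition~\ref{prop:diagram}. We apply \eqref{e:mv} to $f=\rho_z$, with $p=7/2$ if $d=5$ and
$p=5$ if $d>5$. In both cases $d+p\le3d-6$ and $p\wedge4=2+q$, so \eqref{e:rho} gives
\begin{equation}
\label{e:rhoH}
    \|\rho_z*H\|_1\le c\,[\rho_z*H]_{d+q}\le c\,\beta b(z)^2 .
\end{equation}
For small $\epsilon$, it follows that $\|R_z\|_1\le\frac12$ and $[R_z]_{d+q}\le c$. By
\eqref{e:jump}, the symmetric function $S=\sum_{n\ge0}|R_z|^{*n}$ therefore obeys
\begin{equation}
\label{e:S}
    [S]_{d+q}\le1+\sum_{n\ge1}n^{d+q+1}\,2^{1-n}\,[R_z]_{d+q}\le c .
\end{equation}
By \eqref{e:key}, $G_z\le H+|R_z|*G_z$. We iterate this inequality. The remainder
$|R_z|^{*n}*G_z$ is at most $2^{-n}b(z)$, so $G_z\le S*H$. Finally, \eqref{e:S} and \eqref{e:mv}
with $p=q$ give $S*H\le Bg$, with a constant $B\ge1$ that depends only on $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta\le\epsilon/(2B)^2$. By Proposition~\ref{prop:boot}, $b$ takes no value in $(B,2B]$.
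Since $b$ is continuous on $[0,z_c)$ and $b(0)=1$, we have $b\le B$ on that interval, and then
$b(z_c)\le B$ by monotone convergence.

Thus \eqref{e:key}, \eqref{e:rhoH} and \eqref{e:S} all hold at $z=z_c$, where \eqref{e:key} is an
equality. Its iteration gives
\begin{equation}
    G_{z_c}=V*H,\qquad V=\sum_{n\ge0}R_{z_c}^{*n}.
\end{equation}
The function $V$ is symmetric, and $|V|\le S$. By \eqref{e:S} and \eqref{e:mv} with $p=q$,
\begin{equation}
    G_{z_c}(x)=a_d\bar V g(x)+O\big(\jp{x}^{-(d-2+q)}\big).
\end{equation}
Since $\bar R_0=0$, \eqref{e:rhoH} gives $\bar R_{z_c}=O(\beta)$, and hence
$\bar V=(1-\bar R_{z_c})^{-1}=1+O(\beta)$. The theorem follows with $c_d=a_d\bar V$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:H}}

The Newtonian potential $h=a_dg$ already has all the required properties except for the bound
by $\frac14$.

\begin{lemma}
\label{lem:h}
The estimate \eqref{e:mv} holds with $h$ in place of $H$. The function $u=\delta-A*h$ satisfies
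$[u]_{d+2}<\infty$ and $\bar u=0$.
\end{lemma}

\begin{proof}
Let $f$ be symmetric with $[f]_{d+p}=1$, and let $r=|x|$. We must estimate
\begin{equation}
    (f*h)(x)-\bar f\,h(x)=\sum_yf(y)\big(h(x-y)-h(x)\big).
\end{equation}
This is bounded by $a_d\|f\|_1$, so we may assume that $r\ge2$.

For $|y|\le r/2$, we expand $h(x-y)=a_d|x-y|^{2-d}$ to third order in $y$, with remainder
$O(|y|^4r^{-d-2})$. After summation against $f$ over this ball, the first and third order terms
vanish by symmetry. Also by symmetry, the second order term is a multiple of
$\Delta|x|^{2-d}=0$. The remainder contributes at most
\begin{equation}
    c\,r^{-d-2}\sum_{|y|\le r/2}\jp{y}^{4-d-p}\le c_p\,r^{-(d-2)-(p\wedge4)}.
\end{equation}
For $|y|>r/2$, we note that $h(x-y)\le h(x)$ unless $|x-y|\le r$. These terms therefore
contribute at most
\begin{equation}
    h(x)\sum_{|y|>r/2}|f(y)|+(r/2)^{-d-p}\sum_{|v|\le r}h(v)\le c_p\,r^{-(d-2)-p}.
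\end{equation}
This proves \eqref{e:mv} for $h$. The case $f=A$, $p=5$ gives $[u]_{d+2}<\infty$.

The sum of $A*h$ over the cube $Q=[-L-\frac12,L+\frac12]^d$, for an integer $L\ge1$, equals
$\Omega^{-1}\sum(h(x)-h(y))$, summed over the $O(L^{d-1})$ neighbouring pairs with $x\in Q$ and
$y\notin Q$. Each difference equals, up to $O(L^{-d})$, the flux of $-\nabla h$ through the unit
face of $\partial Q$ that separates $x$ from $y$. By the divergence theorem, the total flux is
the same as through a sphere, namely $(d-2)a_d\cdot2\pi^{d/2}/\Gamma(d/2)=\Omega$. We let
$L\to\infty$ and find that $A*h$ has sum $1$, so $\bar u=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
Let $P_\tau=e^{-\tau}\sum_{n\ge0}\tau^nD^{*n}/n!$ be the law of continuous-time simple random
walk at time $\tau$, so that $\partial_\tau P_\tau=-A*P_\tau$. For a time $\tau$ to be chosen,
we define
\begin{equation}
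    H=\int_0^\tau P_\sigma\,d\sigma+P_\tau*h .
\end{equation}
This function is symmetric and nonnegative. Also, $A*H=\delta-P_\tau+P_\tau*A*h$, which means
that $R_0=P_\tau*u$.

\smallskip\noindent(a)
Since $\bar u=0$, we have $\bar R_0=0$ and
$R_0(x)=\sum_yu(y)(P_\tau(x-y)-P_\tau(x))$. The number $N$ of steps in a given direction $e$ is
Poisson with mean $\lambda=\tau/\Omega$, independently of the steps in other directions. Hence
\begin{equation}
    \|P_\tau(\cdot-e)-P_\tau\|_1\le\sum_{n\ge0}|\P(N=n-1)-\P(N=n)|
    =\E\Big|\frac N\lambda-1\Big|\le\lambda^{-1/2}.
\end{equation}
By the triangle inequality, $\|R_0\|_1\le c\,\tau^{-1/2}\sum_y|y|\,|u(y)|$. The sum is finite by
Lemma~\ref{lem:h}, so we can fix $\tau=\tau(d)$ such that $\|R_0\|_1\le\frac14$.

\smallskip\noindent(b)
The functions $P_\sigma$, for $\sigma\le\tau$, decay uniformly faster than any power.
Lemma~\ref{lem:h}, with $f=P_\tau$ and $p=5$, therefore gives $[H-h]_{d+2}\le c$. The exponent
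$s=d-2+(p\wedge4)$ is at most $d+2$ and at most $d+p$, so \eqref{e:jump} gives
$[f*(H-h)]_s\le c_p[f]_{d+p}$. Thus \eqref{e:mv} passes from $h$ to $H$.
\end{proof}

\subsection{Concluding remarks}

\begin{enumerate}[label=(\roman*)]
\item
In \cite{HHS03,BHK18,Slad22}, the function to which $G_z$ is compared varies with $z$, so the
estimates must be uniform as its mass tends to zero. Here $H$ is fixed. The variation in $z$ is
absorbed by the sign in \eqref{e:sub}, and the amplitude appears only at the end, as $\bar V$.

\item
The construction of $H$ can be shortened by quoting the formula $C(x)=h(x)+O(|x|^{-d})$ for the
Green function $C$ of simple random walk \cite[Theorem~4.3.1]{LL10}, which is an input to the
earlier proofs. Take $H=C$ for $|x|\le L$ and $H=h$ elsewhere. Then $R_0$ vanishes for
$|x|\le L-1$, is $O(L^{-d})$ for $L-1<|x|\le L+1$, and is $O(|x|^{-d-2})$ beyond. Hence
$\|R_0\|_1=O(1/L)$, and $\bar R_0$ must vanish because it does not depend on $L$.

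\item
For $d>5$, the error $O(|x|^{-d})$ removes the $\epsilon$ from the estimate of \cite{LS23} for
this model. As noted in \cite{LS23}, an unpublished improvement of this kind is mentioned by
Hara \cite{Hara08}. For $d=5$, our proof works for any fixed $q\in(1,2)$, with $p=2+q$ in
\eqref{e:rhoH} and with constants depending on $q$.

\item
The argument uses both the positivity of $G_z$ and the smallness of $\rho_z$. It does not
replace the general deconvolution theorems of \cite{Hara08,LS23}, which require neither, and it
does not treat the nearest-neighbour strictly self-avoiding walk.
\end{enumerate}

\end{document}
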